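\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ks}{\kappa^\star}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mA}{\mathbf{A}} \newcommand{\mB}{\mathbf{B}} \newcommand{\mD}{\mathbf{D}}
\newcommand{\mF}{\mathbf{F}} \newcommand{\mG}{\mathbf{G}} \newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}} \newcommand{\mK}{\mathbf{K}} \newcommand{\mM}{\mathbf{M}}
\newcommand{\mN}{\mathbf{N}} \newcommand{\mP}{\mathbf{P}} \newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mU}{\mathbf{U}} \newcommand{\mV}{\mathbf{V}} \newcommand{\mW}{\mathbf{W}}
\newcommand{\mX}{\mathbf{X}} \newcommand{\mY}{\mathbf{Y}} \newcommand{\mZ}{\mathbf{Z}}
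\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tmv}{\mathcal{T}_{\mathrm{mv}}}
\newcommand{\Tsol}{\mathcal{T}_{\mathrm{sol}}}
\newcommand{\Refine}{\mathsf{Refine}}

\title{Recovering Structured Preconditioners\\ with a Single Multiplicative Update}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the matrix-dictionary recovery theorems of Jambulapati, Li, Musco, Shiragur, Sidford, and Tian (2023). The task is to approximate a positive definite target spectrally by a nonnegative combination of given positive semidefinite matrices, within $1+\eps$ of the best possible factor $\ks$. One algorithm, with one analysis, yields the following.
\begin{itemize}
\item \textbf{Matrix-dictionary recovery.} For the identity target we obtain their runtime, including its powers of $\eps^{-1}$ and of the logarithm. For a general target we lower the dependence on $\ks$ from $(\ks)^2$ to $(\ks)^{1.5}$.
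\item \textbf{Diagonal preconditioning.} Their inner and outer scaling theorems both follow by short reductions.
\end{itemize}
The algorithm repeats a closed-form multiplicative update and calls no semidefinite programming solver. Its convergence follows from the Lieb--Thirring inequality, Jensen's inequality, and a counting argument.
\end{abstract}

\section{Introduction}

A preconditioner should resemble a given matrix spectrally and be much easier to invert. A natural way to find one is to fix a family of easily inverted matrices, such as diagonal matrices or graph Laplacians, and search for its best member. Jambulapati, Li, Musco, Shiragur, Sidford, and Tian \cite{JLMSST23} formalized this search as \emph{matrix-dictionary recovery}. Given a dictionary $\mM_1,\dots,\mM_n\succeq 0$ and a target $\mB\succ 0$, all $d\times d$, one looks for $w\in\R^n_{\ge0}$ and a small $k$ with
\begin{equation}\label{eq:feas}
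\mB\preceq \cM(w)\preceq k\mB,\qquad\text{where }\cM(w):=\sum_{i\in[n]}w_i\mM_i .
\end{equation}
We call such a pair $(w,k)$ \emph{feasible} and write $\ks$ for the least feasible $k$. The main result of \cite{JLMSST23} is that $k\le(1+\eps)\ks$ can be reached in nearly-linear time when $\ks$ is small. This paper proves that result by a more direct route.

\subsection{Diagonal preconditioning}

The leading applications are two rescaling problems. In \emph{inner scaling}, $\mF\in\R^{n\times d}$ has rank $d$ and one minimizes the condition number $\kappa(\mF^\top\mW\mF)$ over nonnegative diagonal $\mW$. In \emph{outer scaling}, $\mK\succ0$ and one minimizes $\kappa(\mW^{1/2}\mK\mW^{1/2})$.

\begin{theorem}[Diagonal scaling, informal, see Theorem~\ref{thm:scaling}]
For either problem, with optimal value $\ks$, a constant-factor optimal scaling can be computed at the cost of $\widetilde O((\ks)^{1.5})$ matrix-vector products with the input.
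\end{theorem}

\subsection{Our approach to matrix-dictionary recovery}

As in \cite{JLMSST23}, the dictionary is given in factored form. Unless $\mB=\mI$, we also assume a linear system solver for combinations of the dictionary. Let $\Tmv$ and $\Tsol$ be the costs of a matrix-vector product and of a solve (see Section~\ref{sec:prelims}).

\begin{theorem}[Matrix-dictionary recovery, informal, see Theorem~\ref{thm:main}]
With high probability, a feasible pair with $k\le(1+\eps)\ks$ can be found in time $\widetilde O((\Tmv+\Tsol)(\ks)^{1.5}\eps^{-7})$. If $\mB=\mI$, no solver is needed and the term $\Tsol$ is absent.
\end{theorem}

\paragraph{The update.} Let $\mA=\mB^{-1/2}\cM(w)\mB^{-1/2}$ and $p\approx\eps^{-1}\log d$. The $i$th dictionary element accounts for a fraction $a_i$ of $\Tr\mA^p$, which reflects the top of the spectrum, and a fraction $b_i$ of $\Tr\mA^{-p}$, which reflects the bottom. Whenever $b_i$ exceeds $a_i$ by a small margin, we multiply $w_i$ by about $(b_i/a_i)^{1/p}$. A product of the two traces then never increases, so $\mA$ stays bounded and each weight can grow only by a polynomial factor.

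\paragraph{Convergence.} While $w$ is far from optimal, a noticeable part of the optimal solution, measured against $\mA^{-p-1}$, sits on weights that are growing. No weight can grow for long, so $\mA^{-p-1}$ must keep moving. A consequence of Jensen's inequality (Lemma~\ref{lem:move}) charges this movement to the decrease of $\Tr\mA^{-p-1}$, which bounds the number of rounds by $\widetilde O(\ks)$ for fixed $\eps$. A round needs only integer powers of $\mB^{-1}\cM(w)$, and costs $\widetilde O(\sqrt{\ks})$ products and solves.

\subsection{Comparison to prior work}

\paragraph{Runtime implications.} Let $L$ be the logarithmic factor in Theorem~\ref{thm:main}. Theorems~8 and~9 of \cite{JLMSST23}, the formal versions of their Theorems~6 and~7, give the runtimes
\[
O\big(\Tmv(\ks)^{1.5}L^7\eps^{-7}\big)\qquad\text{and}\qquad O\big((\Tmv+\Tsol)(\ks)^{2}L^{12}\eps^{-7}\log\tfrac{\alpha}{\eps}\big)
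\]
for $\mB=\mI$ and for general $\mB$ respectively. The second assumes $\mB\preceq\cM(\mathbf 1)\preceq\alpha\mB$. Theorem~\ref{thm:main} implies both and does not need this assumption. Theorem~\ref{thm:scaling} recovers their Theorems~13 and~14. We do not revisit their graph and regression applications, and we make no attempt to keep absolute constants small.

\paragraph{Matrix-dictionary recovery.} The closest work is \cite{JLMSST23}, which subsumes \cite{JSS18,JLMST20} and contains the only earlier proof of the full result that we know. The case $\mB=\mI$, $\ks\approx1$ goes back to \cite{LS17,CG18}. The proof in \cite{JLMSST23} runs matrix multiplicative weights and calls the packing SDP solver of \cite{JLT20} in every iteration, with a binary search around each of the two. It uses the power method, polynomial approximations of $e^{-x}$ and $\sqrt x$, and a rational approximation of $x^{-1/2}$. Outer scaling requires a second implementation of every step. The proof below needs none of these components. Beyond elementary linear algebra, it uses only the three classical facts in Section~\ref{sec:prelims}.

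\paragraph{Positive linear and semidefinite programs.} Increase-only updates analyzed in phases are due to Luby and Nisan \cite{LN93} and Young \cite{You01}. Steps that depend on a ratio of gradients appear in \cite{MRWZ16}. A matrix version of this scheme was proposed in \cite{JLLPT20}; the correction to that paper explains that its iteration bound assumed a monotonicity which can fail for matrices. Our main new step is to replace monotonicity by Lemma~\ref{lem:move}. This costs a factor $\ks$ in the number of phases. The loss is affordable here, but it means that we do not obtain a width-independent solver.

\paragraph{Other borrowed ideas.} Multiplying weights by a power of a gradient is classical in optimal design \cite{STT78}, and the Gauss--Markov step in Lemma~\ref{lem:step} is used there by Yu \cite{Yu10}. Trace-power potentials and Lieb--Thirring bounds on potentials appear in \cite{LS15,ALO16,JLT20}. Lemma~\ref{lem:move} is an elementary relative of the Powers--St{\o}rmer inequality \cite{PS70}. Sketching through a factorization, instead of a square root, follows \cite{SS11}. The warm start by homotopy is taken from \cite{JLMSST23} (see also \cite{KLMMS14}); our variant shifts the dictionary and the target together, so that one homotopy serves all cases.

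\subsection{Organization}

Section~\ref{sec:prelims} fixes the model and states the facts we cite. Section~\ref{sec:main} proves the recovery theorem, and Section~\ref{sec:scaling} deduces the scaling results. Appendix~\ref{app} recalls the proof of a standard fact about Chebyshev iteration.

\section{Preliminaries}\label{sec:prelims}

\paragraph{General notation.} We write $\ip{\mX}{\mY}=\Tr(\mX\mY)$ for symmetric matrices, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|y\|_{\mX}^2=y^\top\mX y$. Logarithms are natural, and $\widetilde O$ hides polylogarithmic factors. To \emph{solve in $\mX$ with error $\nu$} is to compute, given $v$, a vector within Euclidean distance $\nu\|\mX^{-1}v\|_2$ of $\mX^{-1}v$. Real arithmetic, scalar roots and Gaussian samples have unit cost.

\paragraph{Matrices and access.} We assume that each $\mM_i=\mV_i\mV_i^\top$ is nonzero, with $\mV_i\in\R^{d\times m}$, and that a feasible pair exists. Then $\ks$ is attained, by compactness. The algorithm is not told $\ks$. Let $\Tmv\ge d+mn$ bound the time to multiply a vector by $\mB$, by $[\mV_1\cdots\mV_n]$, or by the transpose of the latter. We treat the two settings of \cite{JLMSST23} together.
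\begin{itemize}
\item \emph{Isotropic.} $\mB$ is a known multiple of $\mI$. We put $\beta=1$ and $\Tsol=0$.
\item \emph{General.} A bound $\beta\ge\kappa(\mB)$ is known, and we can solve in any invertible $\cM(w)+\lambda\mI$, with $w\ge 0$ and $\lambda\ge0$, with error $\nu$ in time $\Tsol\log\frac1\nu$.
\end{itemize}

\begin{fact}[Lieb--Thirring \cite{LT76}]\label{fact:lt}
For $\mX,\mY\succeq0$ and an integer $p\ge1$, $\Tr[(\mX\mY)^p]\le\Tr[\mX^p\mY^p]$.
\end{fact}

\begin{fact}[Gaussian trace estimation \cite{RA15}]\label{fact:gauss}
Let $\mX\succeq0$, let $y$ be a centered Gaussian vector, and let $\sigma,\delta\in(0,1)$. With probability at least $1-\delta$, the average of $O(\sigma^{-2}\log\frac2\delta)$ independent copies of $y^\top\mX y$ is within a factor $1\pm\sigma$ of its mean.
\end{fact}

\begin{fact}[Inexact Chebyshev iteration, see \cite{GO88} and Appendix~\ref{app}]\label{fact:cheb}
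Let $\mP,\mQ\succ0$ have condition numbers at most $\chi$, and let $\mP\preceq\mQ\preceq u\mP$, where $\chi$ and $u\ge2$ are known. We can solve in $\mQ$ with error $\nu\in(0,1)$ in $O(\sqrt u\log\frac{u\chi}\nu)$ steps. Each step uses $O(1)$ vector operations, one product with $\mQ$, and one solve in $\mP$ with error $(\frac{\nu}{u\chi})^{O(1)}$.
\end{fact}

\section{Efficient matrix-dictionary recovery}\label{sec:main}

Sections~\ref{ssec:ineq}--\ref{ssec:impl} develop a routine that improves a nearly optimal feasible pair, and Section~\ref{ssec:hom} supplies its starting point.

For the analysis, put $\mN_i=\mB^{-1/2}\mM_i\mB^{-1/2}$. Given positive weights $w$ and an integer $p\ge1$, define
\begin{equation}\label{eq:ab}
\mA=\sum_i w_i\mN_i,\qquad a_i=\frac{w_i\ip{\mN_i}{\mA^{p-1}}}{\Tr\mA^p},\qquad b_i=\frac{w_i\ip{\mN_i}{\mA^{-p-1}}}{\Tr\mA^{-p}} .
\end{equation}
Then $a$ and $b$ are probability vectors, and \eqref{eq:feas} reads $\mI\preceq\mA\preceq k\mI$.

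\subsection{Two trace inequalities}\label{ssec:ineq}

The first inequality controls a multiplicative step of any size.

\begin{lemma}\label{lem:step}
Let $x\in\R^n_{>0}$ and $\mA'=\sum_i x_i^{1/p}w_i\mN_i$. Then
\[
\Tr(\mA')^p\le\Tr\mA^p\cdot\sum_i a_ix_i,\qquad \Tr(\mA')^{-p}\le\Tr\mA^{-p}\cdot\sum_i \frac{b_i}{x_i}.
\]
\end{lemma}
\begin{proof}
Let $\mD$ be block diagonal with blocks $x_i^{1/p}\mI$. For any $\mU=[\mU_1\cdots\mU_n]$, Fact~\ref{fact:lt} gives
\begin{equation}\label{eq:lt}
\Tr[(\mU\mD\mU^\top)^p]=\Tr[(\mD\mU^\top\mU)^p]\le\Tr[\mD^p(\mU^\top\mU)^p]=\sum_i x_i\ip{\mU_i\mU_i^\top}{(\mU\mU^\top)^{p-1}}.
\end{equation}
Taking $\mU_i=(w_i\mN_i)^{1/2}$ proves the first bound. Now let $\mZ=\mA^{-1}\mU$, so that $\mZ\mU^\top=\mI$ and $\mZ\mZ^\top=\mA^{-1}$. The rows of $\mU\mD^{1/2}$ and $\mZ\mD^{-1/2}$ have Gram matrix
\[
\begin{pmatrix}\mA'&\mI\\ \mI&\mZ\mD^{-1}\mZ^\top\end{pmatrix}\succeq0 .
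\]
Taking a Schur complement gives $(\mA')^{-1}\preceq\mZ\mD^{-1}\mZ^\top$, and hence $\Tr(\mA')^{-p}\le\Tr[(\mZ\mD^{-1}\mZ^\top)^p]$. Applying \eqref{eq:lt} to $\mZ$ and $\mD^{-1}$ proves the second bound.
\end{proof}

For $q>1$, $\mX\preceq\mY$ does not imply $\mY^{-q}\preceq\mX^{-q}$. The second inequality is our substitute.

\begin{lemma}\label{lem:move}
If $0\prec\mX\preceq\mY$ and $q>0$, then $\|\mX^{-q}-\mY^{-q}\|_F^2\le\|\mX^{-q}\|_F^2-\|\mY^{-q}\|_F^2$.
\end{lemma}
\begin{proof}
Let $y$ be a unit eigenvector of $\mY$ with eigenvalue $\lambda$. By Jensen's inequality, $y^\top\mX^{-q}y\ge(y^\top\mX y)^{-q}\ge\lambda^{-q}$. Multiplying by $\lambda^{-q}$ and summing over an eigenbasis gives $\ip{\mX^{-q}}{\mY^{-q}}\ge\|\mY^{-q}\|_F^2$. Now expand the square.
\end{proof}

\subsection{The multiplicative update}\label{ssec:update}

Call an instance \emph{$R$-bounded} if $\kappa(\mB)\le R$ and $1/R\le\|\mN_i\|\le R$ for all $i$. Algorithm~\ref{alg} runs on such an instance. Its input is a parameter $\gamma\in(0,1]$ and a feasible pair $(w,k)$ with $k\le e^{3\gamma}\ks$. Below, $C$ is a sufficiently large absolute constant. The small offset $\zeta$ lets the update tolerate inexact solves.

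\begin{algorithm}[ht]
\caption{$\Refine(w,k,\gamma)$}\label{alg}
\begin{algorithmic}[1]
\STATE $\eta\gets\frac{\gamma}{20}$, \ $p\gets2\big\lceil\frac{\log(4d)}{\eta}\big\rceil$, \ $\zeta\gets\frac{\eta^2}{Ckn^2R^2}$, \ $T\gets\big\lceil \frac{Ckp^2}{\eta^2}\log\frac{nkR}{\eta}\big\rceil$
\STATE $w\gets w+\frac{\eta}{nR}\mathbf 1$
\FOR{$0\le t<T$}
\STATE for all $i$, $\rho_i\gets$ any number in $[1-2\eta,\,1-\eta]\cdot\frac{b_i+\zeta}{a_i+\zeta}$, with $a,b$ as in \eqref{eq:ab}\label{line:rho}
\STATE for all $i$, $w_i\gets x_i^{1/p}w_i$, where $x_i=\max(1,\rho_i)$
\ENDFOR
\STATE $S_+\gets$ any number in $[1,4]\cdot\Tr\mA^{p}$, \ $S_-\gets$ any number in $[1,4]\cdot\Tr\mA^{-p}$\label{line:S}
\RETURN $\big(S_-^{1/p}w,\ (S_+S_-)^{1/p}\big)$
\end{algorithmic}
\end{algorithm}

Let $\mA_t$ be the matrix $\mA$ after $t$ rounds, and put $\kappa_t=\kappa(\mA_t)\ge\ks$ and $\mu_t=\lambda_{\min}(\mA_t)$. Weights only increase, so $\mI\preceq\mA_0\preceq\mA_1\preceq\cdots$. We measure the growth of $w_i$ in a round by $g_i=1-1/x_i\in[0,1)$.

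\begin{lemma}\label{lem:inv}
For $s\le t\le T$, we have $\kappa_t\le e^{2\eta}\kappa_s$. Moreover, $\mu_t\le e^{63}$ and $\mA_t\preceq e^{67}\ks\mI$.
\end{lemma}
\begin{proof}
Fix a round and let $\Delta=\sum_ib_ig_i$. If $x_i>1$ then $b_i>a_i$, so $a_i\frac{b_i+\zeta}{a_i+\zeta}\le b_i$ and $a_ix_i\le(1-\eta)b_i$. Therefore
\[
\sum_ia_ix_i=1+\sum_ia_ix_ig_i\le e^{(1-\eta)\Delta},\qquad\sum_i\frac{b_i}{x_i}=1-\Delta\le e^{-\Delta}.
\]
By Lemma~\ref{lem:step}, the potential $\Psi_t=\Tr\mA_t^p\cdot(\Tr\mA_t^{-p})^{1-\eta}$ is nonincreasing. Since $d^{1/p}\le e^\eta$, we have $\kappa_t\mu_t^\eta\le\Psi_t^{1/p}\le e^{2\eta}\kappa_t\mu_t^\eta$. Hence
\[
\kappa_t\mu_t^\eta\le e^{2\eta}\kappa_s\mu_s^\eta ,
\]
and the first claim follows from $\mu_t\ge\mu_s$. Next, $\kappa_0\mu_0^\eta\le\|\mA_0\|\le k+\eta\le e^{61\eta}\ks$, so taking $s=0$ gives $\kappa_t\mu_t^\eta\le e^{63\eta}\ks$. As $\kappa_t\ge\ks$ and $\mu_t\ge1$, this forces $\mu_t\le e^{63}$ and $\kappa_t\le e^{4}\ks$.
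\end{proof}

\begin{lemma}\label{lem:conv}
Algorithm~\ref{alg} returns a feasible pair $(w',k')$ with $k'\le e^\gamma\ks$.
\end{lemma}
\begin{proof}
We have $S_+^{1/p}\in[1,e^\eta]\cdot\|\mA_T\|$ and $S_-^{1/p}\in[1,e^\eta]\cdot\mu_T^{-1}$. So the output is feasible and $k'\le e^{2\eta}\kappa_T$. By Lemma~\ref{lem:inv}, it suffices to find one $t<T$ with $\kappa_t\le e^{7\eta}\ks$. Suppose there is none.

Fix $w^\star\ge0$ such that $\mA^\star=\sum_iw_i^\star\mN_i$ satisfies $\mI\preceq\mA^\star\preceq\ks\mI$. With the $g_i$ of round $t$, define
\[
\mG_t=\sum_ig_iw_i^\star\mN_i\preceq\mA^\star,\qquad\mH_t=\mA_t^{-(p+1)/2},
\]
and the seminorms $|\mX|_t=\|\mG_t^{1/2}\mX\|_F$ and $|\mX|_\star=\|(\mA^\star)^{1/2}\mX\|_F$. Note that $|\mX|_t\le|\mX|_\star$.

\medskip\noindent\emph{Step 1: every round grows part of $w^\star$.} In round $t$ let $v_i=w_i^\star/w_i$. By the power mean inequality,
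\begin{align*}
\ip va&=\frac{\ip{\mA^\star}{\mA_t^{p-1}}}{\Tr\mA_t^p}\le\ks\,\frac{\Tr\mA_t^{p-1}}{\Tr\mA_t^p}\le\ks\Big(\frac{d}{\Tr\mA_t^p}\Big)^{1/p}\le\frac{e^\eta\ks}{\kappa_t\mu_t},\\
\ip vb&=\frac{\ip{\mA^\star}{\mA_t^{-p-1}}}{\Tr\mA_t^{-p}}\ge\frac{\Tr\mA_t^{-p-1}}{\Tr\mA_t^{-p}}\ge\Big(\frac{\Tr\mA_t^{-p}}{d}\Big)^{1/p}\ge\frac{e^{-\eta}}{\mu_t}.
\end{align*}
Thus $\ip va\le e^{-5\eta}\ip vb\le(1-4\eta)\ip vb$. Also $w^\star_i\le\ks R$, $w_i\ge\frac\eta{nR}$ and $\mu_t\le e^{63}$, so $\zeta\|v\|_1\le\eta/C\le\eta\ip vb$. Since $x_i\ge\rho_i$,
\[
\sum_iv_ib_i(1-g_i)=\sum_i\frac{v_ib_i}{x_i}\le\frac{\ip va+\zeta\|v\|_1}{1-2\eta}\le\frac{1-3\eta}{1-2\eta}\ip vb\le(1-\eta)\ip vb .
\]
So $\sum_ig_iv_ib_i\ge\eta\sum_iv_ib_i$. As $v_ib_i$ is proportional to $w_i^\star\ip{\mN_i}{\mH_t^2}$, this says
\begin{equation}\label{eq:lower}
|\mH_t|_t\ge\sqrt\eta\,|\mH_t|_\star .
\end{equation}

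\noindent\emph{Step 2: the total growth is small.} Each $w_i$ starts at $\frac{\eta}{nR}$ or more, and by Lemma~\ref{lem:inv} it ends at $e^{67}\ks R$ or less. Since $g_i\le\log x_i$, the sum of $g_i$ over all rounds is at most $\Gamma:=p\log(e^{67}\ks nR^2/\eta)$. Hence $\sum_t\mG_t\preceq\Gamma\mA^\star$, that is,
\begin{equation}\label{eq:upper}
\sum_{t<T}|\mX|_t^2\le\Gamma\,|\mX|_\star^2\qquad\text{for every fixed }\mX.
\end{equation}

\noindent\emph{Step 3: counting phases.} The quantity $\log\|\mH_t\|_F^2=\log\Tr\mA_t^{-p-1}$ is nonincreasing and lies in $[-63(p+1),\log d]$. Cut this range into $O(\ks p/\eta)$ intervals of length at most $\frac{\eta}{16\ks}$, and call the rounds that fall in one interval a \emph{phase}. Let $t$ belong to a phase whose first round is $s$. By Lemma~\ref{lem:move} and $\mI\preceq\mA^\star\preceq\ks\mI$,
\[
|\mH_t-\mH_s|_\star^2\le\ks\big(\|\mH_s\|_F^2-\|\mH_t\|_F^2\big)\le\frac\eta{16}\|\mH_s\|_F^2\le\frac{\eta}{16}|\mH_s|_\star^2 .
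\]
Combining this with \eqref{eq:lower} and the triangle inequality,
\[
|\mH_s|_t\ge\sqrt\eta\,|\mH_t|_\star-|\mH_t-\mH_s|_\star\ge\sqrt\eta\,|\mH_s|_\star-2|\mH_t-\mH_s|_\star\ge\frac{\sqrt\eta}2|\mH_s|_\star .
\]
By \eqref{eq:upper} with $\mX=\mH_s$, the phase has at most $4\Gamma/\eta$ rounds. So $T=O(\ks p\Gamma/\eta^2)$, with a constant independent of $C$. For large $C$ this contradicts the choice of $T$.
\end{proof}

\subsection{Implementing the update}\label{ssec:impl}

Apart from the solver, the implementation uses the dictionary in three ways: it multiplies by $\cM(w)$, evaluates all $y^\top\mM_iy$ for a vector $y$, and samples from $\mathcal N(0,\cM(w))$. Each takes time $O(\Tmv)$. For the last, form $\sum_i\sqrt{w_i}\mV_i\xi_i$ with independent standard Gaussian vectors $\xi_i$.

\begin{proposition}\label{prop:refine}
Let $\Lambda=\log\frac{2ndR\ks}{\gamma\delta}$. Algorithm~\ref{alg} can be carried out, with failure probability at most $\delta$, in time
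\[
O\big((\Tmv+\Lambda\Tsol)\,(\ks)^{1.5}\Lambda^6\gamma^{-7}\big).
\]
\end{proposition}
\begin{proof}
Consider one execution of Line~\ref{line:rho} or~\ref{line:S}. Assume that all earlier ones were valid, so that Lemma~\ref{lem:inv} applies to the current $\mA$. Let $\mM=\cM(w)$, fix $r=\pm p$, and put $s_i=w_i\ip{\mN_i}{\mA^{r-1}}$ and $S=\sum_is_i=\Tr\mA^r$. Let $\sigma$ be a small constant multiple of $\eta$.

\medskip\noindent\emph{Sampling.} Recall that $p$ is even. Draw $\xi\sim\mathcal N(0,\mM)$ and set
\[
z=\mM^{-1}\xi,\qquad y=(\mB^{-1}\mM)^{r/2}z .
\]
Then $\mB^{1/2}z$ has covariance $\mA^{-1}$, so $\mB^{1/2}y=\mA^{r/2}\mB^{1/2}z$ has covariance $\mA^{r-1}$. Hence $\E[w_i\,y^\top\mM_iy]=s_i$ and $\E\|z\|_{\mM}^2=d$. Take $N=O(\Lambda/\gamma^2)$ samples. By Fact~\ref{fact:gauss}, these $n+1$ averages are all within $1\pm\sigma$ of their means, except with probability $\frac{\delta}{2(T+1)}$.

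\medskip\noindent\emph{Inexact solves.} Computing $y$ takes $p/2+1\le p$ solves in $\mM$ or $\mB$. Perform each with relative error $\nu=\frac{\sigma}{4p}\sqrt{\zeta/d}$ in the norm $\|\cdot\|_{\mM}$. In that norm, $(\mB^{-1}\mM)^{\pm1}$ is self-adjoint and has operator norm $\|\mA^{\pm1}\|$. By induction on the solves, the computed vector $\tilde y$ satisfies
\[
\|\tilde y-y\|_{\mM}\le\big((1+\nu)^p-1\big)\|\mA^{r/2}\|\,\|z\|_{\mM}\le2p\nu\sqrt S\,\|z\|_{\mM}.
\]
Let $\tilde s_i$ be the average of $w_i\tilde y^\top\mM_i\tilde y$. Since $w_i\mM_i\preceq\mM$, the triangle inequality gives
\[
\big|\sqrt{\tilde s_i}-\sqrt{s_i}\big|\le\sigma\sqrt{s_i}+\sigma\sqrt{\zeta S},\qquad\text{so}\qquad|\tilde s_i-s_i|=O(\sigma)(s_i+\zeta S).
\]
As $n\zeta\le1$, the sum $\tilde S=\sum_i\tilde s_i$ is $(1\pm O(\sigma))S$, and $\tilde s_i/\tilde S+\zeta=(1\pm O(\sigma))(s_i/S+\zeta)$. The two choices of $r$ thus estimate $b_i+\zeta$ and $a_i+\zeta$. The ratio of these estimates, times $1-\frac32\eta$, is valid on Line~\ref{line:rho}, and $2\tilde S$ is valid on Line~\ref{line:S}. A union bound gives the failure probability.

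\medskip\noindent\emph{Cost.} By Lemma~\ref{lem:inv}, $\mB\preceq\mM\preceq Ck\mB$. So $\kappa(\mM)\le CkR$, and Euclidean error $e^{-O(\Lambda)}$ suffices in every solve. In the isotropic setting we solve in $\mB$ directly, and in $\mM$ by Fact~\ref{fact:cheb} with $(\mP,\mQ)=(\mB,\mM)$. In the general setting we solve in $\mM$ directly, and in $\mB$ by Fact~\ref{fact:cheb} with $(\mP,\mQ)=(\mM,Ck\mB)$. In both cases $u=Ck=O(\ks)$, so a solve costs $O((\Tmv+\Lambda\Tsol)\sqrt{\ks}\,\Lambda)$. Finally, $T=O(\ks\Lambda^3\gamma^{-4})$ and $p=O(\Lambda/\gamma)$, so there are $O(TNp)=O(\ks\Lambda^5\gamma^{-7})$ solves.
\end{proof}

\subsection{Homotopy method}\label{ssec:hom}

It remains to find a starting pair. We add $\lambda\mI$ to every matrix, which makes the problem trivial for large $\lambda$, and then lower $\lambda$ to zero.

\begin{theorem}\label{thm:main}
Let $\eps,\delta\in(0,1)$ and $L=\log\frac{2nd\beta\ks}{\eps\delta}$. In either setting of Section~\ref{sec:prelims}, there is an algorithm that, with probability at least $1-\delta$, returns $w\in\R^n_{\ge0}$ and $k\le(1+\eps)\ks$ satisfying $\mB\preceq\cM(w)\preceq k\mB$ in time
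\[
O\big((\Tmv+L\Tsol)\,(\ks)^{1.5}\,(L^7+L^6\eps^{-7})\big).
\]
\end{theorem}
\begin{proof}
\emph{Normalization.} Let $\phi(\mX)$ be the average of $\xi^\top\mX\xi$ over a fixed sample of $O(L)$ standard Gaussian vectors $\xi$. This functional is linear and respects $\preceq$. By Fact~\ref{fact:gauss}, with probability at least $1-\delta/2$ it is within a factor $2$ of the trace on $\mB$ and on every $\mM_i$. Rescale these matrices so that $\phi(\mB)=\phi(\mM_i)=1$; this only rescales the weights. All their traces now lie in $[\frac12,2]$, and $\mB\succeq\frac1{2d\beta}\mI$.

\medskip\noindent\emph{Shifted instances.} For $\lambda\in[0,2]$, consider the target $\mB_\lambda=\mB+\lambda\mI$ and the dictionary $\{\mM_i+\lambda\mI\}$, whose combinations are
\[
\cM_\lambda(w)=\cM(w)+\lambda\|w\|_1\mI .
\]
This instance is $R$-bounded for $R=8d\beta$, because $\frac{1}{2d\beta}\mI\preceq\mB_\lambda\preceq4\mI$ and $\frac1{2d}\le\|\mM_i+\lambda\mI\|\le4$. It inherits isotropy, or the solver, from the original instance. The three operations of Section~\ref{ssec:impl} cost only $O(n+d)$ more; to sample, add an independent draw from $\mathcal N(0,\lambda\|w\|_1\mI)$.

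If $(w,k)$ is feasible at $\lambda$, applying $\phi$ to $\mB_\lambda\preceq\cM_\lambda(w)\preceq k\mB_\lambda$ gives $1\le\|w\|_1\le k$. Hence $(w,k)$ stays feasible when $\lambda$ increases. The optimum $\ks_\lambda$ is therefore nonincreasing in $\lambda$, and at most $\ks$.

\medskip\noindent\emph{Lowering the shift.} Given $(w,k)$ feasible at $\lambda>0$, let $\lambda'=0$ if $\lambda k\le1/R$, and $\lambda'=\lambda/2$ otherwise. In the first case $\lambda\mI\preceq\lambda\|w\|_1\mI\preceq\frac12\mB_\lambda\preceq\frac12\cM_\lambda(w)$. So in both cases
\[
\tfrac12\mB_\lambda\preceq\mB_{\lambda'}\preceq\mB_\lambda,\qquad\tfrac12\cM_\lambda(w)\preceq\cM_{\lambda'}(w)\preceq\cM_\lambda(w),
\]
and $(2w,4k)$ is feasible at $\lambda'$.

\medskip\noindent\emph{The algorithm.} Start at $\lambda=2$. All shifted matrices then lie between $2\mI$ and $4\mI$, so $(\frac2n\mathbf 1,4)$ is feasible. While $\lambda>0$, call $\Refine$ with $\gamma=1$ to get a pair $(w,k)$ with $k\le e\ks_\lambda$, and pass $(2w,4k)$ on to $\lambda'$. This is a legal input for the next call, as $4e\ks_\lambda\le e^3\ks_{\lambda'}$. We reach $\lambda=0$ after $O(\log(R\ks))=O(L)$ calls.

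Then call $\Refine$ with $\gamma=1,\frac13,\frac19,\dots$, stopping after the first $\gamma\le\eps/2$. By Lemma~\ref{lem:conv}, the final pair has $k\le e^{\eps/2}\ks\le(1+\eps)\ks$. Allow the $j$th call overall to fail with probability $\frac{\delta}{4j^2}$. Every call has $\Lambda=O(L)$, and summing the costs in Proposition~\ref{prop:refine} gives the runtime.
\end{proof}

\section{Diagonal scaling}\label{sec:scaling}

Write $\ks_i$ and $\ks_o$ for the optimal values of inner and outer scaling, and $\Tmv(\cdot)$ for the cost of multiplying by a matrix or its transpose. For outer scaling we assume access to the diagonal of $\mK$, which the algorithm of \cite{JLMSST23} also reads.

\begin{theorem}\label{thm:scaling}
Fix a constant $\eps\in(0,1)$. With probability at least $1-\delta$, an inner scaling of $\mF$ and an outer scaling of $\mK$ within a factor $1+\eps$ of optimal can be computed in respective times
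\[
O\Big(\Tmv(\mF)\,(\ks_i)^{1.5}\log^7\frac{2n\ks_i}\delta\Big)\qquad\text{and}\qquad O\Big(\Tmv(\mK)\,(\ks_o)^{1.5}\log^8\frac{2d\ks_o}\delta\Big).
\]
\end{theorem}
\begin{proof}
\emph{Inner scaling.} Apply Theorem~\ref{thm:main} with $\mB=\mI$ and $[\mV_1\cdots\mV_n]=\mF^\top$, ignoring zero rows.

\medskip\noindent\emph{Outer scaling.} Rescale $\mK$ to have unit diagonal. The value $\ks_o$ is the least $k$ for which some diagonal $\mD=\mW^{-1}$ satisfies $\mK\preceq\mD\preceq k\mK$. This is problem \eqref{eq:feas} for the dictionary $\{e_ie_i^\top\}_{i\in[d]}$, which has $\Tsol=O(d)$. Only the bound $\beta$ is missing.

We therefore apply Theorem~\ref{thm:main} with accuracy $\eps/3$ to $\mB=\mK+\theta\mI$, for which $\beta=2d/\theta$ is valid. The optimum for this target is at most $\ks_o$, since one may add $\theta\mI$ to the optimal diagonal matrix. Try $\theta=2^{-j}$ for $j=1,2,\dots$, with failure probability $\frac{\delta}{2j^2}$, until the output $(\mD,k)$ has $k\theta\le\eps/3$. This takes $O(\log(2\ks_o))$ runs. Comparing diagonals in $\mD\succeq\mK$ shows $\mD\succeq\mI$, so
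\[
\mK\preceq\mD\preceq k\mK+k\theta\mI\preceq k\mK+\tfrac\eps3\mD .
\]
Thus $\mW=\mD^{-1}$ achieves condition number at most $\frac{1+\eps/3}{1-\eps/3}\,\ks_o\le(1+\eps)\ks_o$.
\end{proof}

\appendix
\section{Deferred proof from Section~\ref{sec:prelims}}\label{app}

For completeness, we derive Fact~\ref{fact:cheb} in the form used above.

\begin{proof}[Proof of Fact~\ref{fact:cheb}]
Work in the norm $\|\cdot\|_{\mP}$, which changes relative errors by a factor of at most $\sqrt\chi$. The operator $\mZ=\frac{(u+1)\mI-2\mP^{-1}\mQ}{u-1}$ is then self-adjoint with spectrum in $[-1,1]$. On that interval, the Chebyshev polynomials of the second kind satisfy $|U_j|\le j+1$ and $\sum_j\tau^jU_j(x)=(1-2\tau x+\tau^2)^{-1}$. Taking $\tau=\frac{\sqrt u-1}{\sqrt u+1}$ gives
\[
\mQ^{-1}v=(1-\tau)^2\sum_{j\ge0}\tau^jz_j,\qquad z_{-1}=0,\quad z_0=\mP^{-1}v,\quad z_{j+1}=2\mZ z_j-z_{j-1}.
\]
Since $\|z_j\|\le(j+1)\|z_0\|$ and $\|z_0\|\le u\|\mQ^{-1}v\|$, the first $N=O(\sqrt u\log\frac{u\chi}{\nu})$ terms give relative error at most $\nu/(2\sqrt\chi)$.

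Now suppose the solves in $\mP$ have relative error $\nu'\le\frac1{16N^2}$. Let $\tilde z_j$ be the computed vectors and $E=\max_{j<N}\|\tilde z_j-z_j\|$. Step $h$ introduces an error $f_h$ of norm at most $8\nu'(N\|z_0\|+E)$, and $\tilde z_j-z_j=\sum_{h\le j}U_{j-h}(\mZ)f_h$. Hence $E\le8N^2\nu'(N\|z_0\|+E)$, which gives $E\le16N^3\nu'u\|\mQ^{-1}v\|$. The output moves by at most $E$, so $\nu'=\nu/(32N^3u\sqrt\chi)$ suffices.
\end{proof}

\end{document}
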